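# The transposition rule is within one position of optimal, in distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik and Momčilović proved that the transposition rule has a logarithmically optimal search-cost tail for power-law and geometric requests. We prove a sharp non-asymptotic bound for every request distribution p₁ ≥ p₂ ≥ ⋯. In stationarity, the probability that the cost exceeds x is at most its optimal value plus p_{x+1}. Hence the cost is stochastically dominated by the optimal static cost plus one, which strengthens Coester's bound OPT + 1 on the mean. The tail bound extends to infinite lists. On finite lists it holds, up to a small error, after polynomially many requests from any initial order. In particular the expected cost is at most OPT + 1 after O(n¹² log² n) requests, improving Mizgerd's OPT + 1250 after n²⁹ requests.

## 1. Introduction

A list holds items $1,2,\dots$, finitely or countably many. Requests are independent copies of a random item $R$, where $\mathbb P(R=i)=p_i$ and $p_1\ge p_2\ge\cdots$. A request costs the position of the requested item. The *transposition rule* then exchanges that item with its predecessor, if it has one.

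Let $\sigma_t$ be the order after $t$ requests, and let $C_t$ be the cost of the next request. For a finite list with all $p_i>0$, let $C$ be the cost in stationarity. The best static order has cost $R$, with mean $\mathrm{OPT}=\mathbb ER$. Any $x$ items have total probability at most $p_1+\dots+p_x$, so in every order the cost exceeds $x$ with probability at least $\mathbb P(R>x)$. Logarithms are natural.

### Previous results

**Tails.** Gamarnik and Momčilović [4] considered an infinite list started in the optimal order. For power laws $p_i\propto i^{-\alpha}$ and for asymptotically geometric laws, they proved
$$\limsup_{x\to\infty}\ \limsup_{t\to\infty}\ \frac{\log \mathbb P(C_t>x)}{\log \mathbb P(R>x)}=1 .$$
They also treated finite truncations of these two families. Their proof bounds the ratio of the two tails by $O((\log x)^{\alpha-1})$ for power laws and by $e^{o(x)}$ for geometric laws.

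**Stationary mean.** Indyk, Quaye, Rubinfeld and Silwal [6] proved $\mathbb EC\le(1+o(1))\mathrm{OPT}$ for Zipf laws with $0<\alpha\le2$. Coester [2] then proved $\mathbb EC\le \mathrm{OPT}+1$ for every finite distribution. His proof, which charges the excess cost to individual items, gives $\mathrm{OPT}+1-p_1$.

**Finite time.** For $n$ items with all $p_i\ge n^{-c}$, Coester [2] obtained $\mathbb EC_t\le\mathrm{OPT}+1$ after $O(n^{c+4}\log n)$ requests. For arbitrary $p$ and any initial order, Mizgerd [10] proved $\mathbb EC_t\le\mathrm{OPT}+1250$ for $t\ge n^{29}$.

### New results

**Theorem 1 (stationary lists).** For every distribution $p_1\ge\dots\ge p_n>0$ and every $1\le x<n$,
$$\mathbb P(R>x)\ \le\ \mathbb P(C>x)\ \le\ \mathbb P(R>x)+p_{x+1}.\tag{1}$$

Since $p_{x+1}\le p_x$, this gives the stochastic ordering
$$R\le_{\rm st}C\le_{\rm st}R+1 .$$
Thus $\mathbb Eg(C)\le\mathbb Eg(R+1)$ for every nondecreasing $g$. Coester's theorem is the case $g(k)=k$.

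**Theorem 2 (infinite lists).** For every distribution $p_1\ge p_2\ge\cdots\ge0$ on $\mathbb N$, every initial order and every $x\ge1$,
$$\limsup_{t\to\infty}\mathbb P(C_t>x)\le \mathbb P(R>x)+p_{x+1}.$$

In both theorems, when $\mathbb P(R>x)>0$, the ratio of the tail to the optimal tail lies between $1$ and
$$1+\mathbb P(R=x+1\mid R>x)\le2 .$$
So the logarithmic optimality of [4] holds for every distribution with infinite support, and the two logarithms differ by at most $\log2$.

The ratio itself tends to $1$ whenever $p_{x+1}/\mathbb P(R>x)\to0$. For a power law on $\mathbb N$ it is at most $1+(\alpha-1+o(1))/x$. For comparison, the corresponding ratio for move-to-front tends to $(1-1/\alpha)\Gamma(1-1/\alpha)^\alpha>1$ [7].

**Theorem 3 (finite time).** For every distribution on $n\ge2$ items (zero probabilities allowed), every initial order, every $t\ge2$ and every $1\le x<n$,
$$\mathbb P(C_t>x)\le \mathbb P(R>x)+p_{x+1}+\frac{140\,n^4\log t}{\sqrt t}.$$

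Summing over $x$ gives
$$\mathbb EC_t\le \mathrm{OPT}+1-p_1+\frac{140\,n^5\log t}{\sqrt t}.$$
Since $p_1\ge1/n$, there is an absolute constant $K$ such that $\mathbb EC_t\le\mathrm{OPT}+2$ for $t\ge Kn^{10}\log^2n$, and $\mathbb EC_t\le\mathrm{OPT}+1$ for $t\ge Kn^{12}\log^2 n$. We do not claim that these exponents are optimal.

The error term in (1) has the best possible constant. It also has the right order for both families studied in [4].

**Theorem 4 (sharpness).** In the setting of Theorem 1, put $\Delta_x=\mathbb P(C>x)-\mathbb P(R>x)$.

- (a) If $n$ is fixed, $p_i\propto q^i$ and $q\to0$, then $\Delta_x/p_{x+1}\to1$ and $\mathbb P(C>x)/\mathbb P(R>x)\to2$ for every $1\le x<n$.
- (b) If $p_i\propto q^i$ with $0<q<1$, then $\Delta_x\ge\frac13(1-q)^2p_{x+1}$ for all $1\le x<n$. In particular the ratio of the tails is at least $1+\frac13(1-q)^3$.
- (c) If $p_i\propto i^{-\alpha}$ with $\alpha>0$, there are $c_\alpha>0$ and $x_\alpha$ such that $\Delta_x\ge c_\alpha p_{x+1}$ whenever $x_\alpha\le x\le n/2$.

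The main new idea is a map on orders that is at most two-to-one (Section 2). For Theorems 2 and 3 we show that the resulting inequality survives small violations of detailed balance.

The split into heavy and light items goes back to [4]. Controlling the cost by entropy dissipation, and the two regularizations used in Section 5, follow Mizgerd [10], who builds on [9].

## 2. Proof of Theorem 1

In this section and in Section 4, the weights $p_1\ge\dots\ge p_n>0$ need not sum to $1$.

For an order $\sigma$, let $w_k=w_k(\sigma)$ be the weight of the item in position $k$. *Exchange $k$* swaps positions $k$ and $k+1$ and produces the order $\sigma^k$. The item that moves forward *overtakes* the other. Define a probability measure by
$$\mu(\sigma)=\frac1Z\prod_{k=1}^n w_k(\sigma)^{\,n-k},\qquad\text{so that}\qquad \mu(\sigma)\,w_{k+1}(\sigma)=\mu(\sigma^k)\,w_k(\sigma).\tag{2}$$
When the weights sum to $1$, this is detailed balance, so $\mu$ is the stationary law [11]. We write $\nu(g)=\sum_\sigma\nu(\sigma)g(\sigma)$.

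Fix $1\le x<n$ and put
$$\theta=p_{x+1},\qquad D(\sigma)=\sum_{i\le x}p_i-\sum_{k\le x}w_k(\sigma)\ \ge 0.$$
If the weights sum to $1$ and the list has law $\nu$, the cost exceeds $x$ with probability $\mathbb P(R>x)+\nu(D)$. It therefore suffices to prove
$$\mu(D)\le\theta .\tag{3}$$

Divide the items into two *classes*: items $1,\dots,x$ are *heavy* and the others are *light*. Heavy weights are at least $\theta$ and light weights are at most $\theta$. The *pattern* of an order records the class of the item in each position.

Light items in positions $\le x$ and heavy items in positions $>x$ are *misplaced*. There are equally many of each, say $r=r(\sigma)$. Then $D$ is the total weight of the misplaced heavy items minus that of the misplaced light items.

### The sweep

The *sweep* of $\sigma$ performs $r$ exchanges $k_1,\dots,k_r$, in that order. We denote its result by $\Phi\sigma$. There are two cases.

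**Type A: position $x+1$ is heavy.** Let $k_1>\dots>k_r$ be the positions of the misplaced light items. Each of these items moves back one place. It is overtaken by the nearest heavy item behind it in $\sigma$, whose position in $\sigma$ is at most $x+1$.

**Type B: position $x+1$ is light.** Let $k_1+1<\dots<k_r+1$ be the positions of the misplaced heavy items. Each of these items moves forward one place. It overtakes the nearest light item in front of it in $\sigma$, whose position in $\sigma$ is at least $x+1$.

For example, with $x=4$, writing ● for heavy and ○ for light:

    Type A:   ●○○● | ●○●   →   ●●○○ | ●○●
    Type B:   ●○○● | ○●●   →   ●○○● | ●●○

In type A, the numbers $k_s+1$ are exactly the light positions $\le x+1$ of $\Phi\sigma$. In type B, the numbers $k_s$ are exactly the heavy positions $\ge x+1$ of $\Phi\sigma$. So $\Phi$ is injective on each type, and every nonnegative measure $\nu$ satisfies
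$$\sum_\sigma\nu(\Phi\sigma)\le2\,\nu(1).\tag{4}$$

In step $s$ of the sweep, a heavy item of weight $h_s$ overtakes a light item of weight $l_s$. Put $S(\sigma)=\sum_{s=1}^r(h_s-l_s)$. By (2) and $l_s\le\theta\le h_s$,
$$\frac{\mu(\Phi\sigma)}{\mu(\sigma)}=\prod_{s=1}^r\frac{h_s}{l_s}\ \ge\ 1+\sum_{s=1}^r\frac{h_s-l_s}{l_s}\ \ge\ 1+\frac{S(\sigma)}\theta .\tag{5}$$
Multiply by $\mu(\sigma)$, sum over $\sigma$ and use (4). This gives $\mu(S)\le\theta$.

### Comparing D with S

We claim that
$$D-S=\sum_{s=1}^r\,(w_{v_s}-w_{u_s}),\tag{6}$$
where $u_s\le v_s$ are positions of the same class that depend only on the pattern.

In type A the light weights cancel. Take the $v_s\ge x+1$ to be the positions of the misplaced heavy items, and $u_s\le x+1$ the position in $\sigma$ of the item that overtakes in step $s$.

In type B the heavy weights cancel. Take the $u_s\le x$ to be the positions of the misplaced light items, and $v_s\ge x+1$ the position in $\sigma$ of the item overtaken in step $s$.

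Now fix a pattern and two positions $u<v$ of the same class. Swapping the items in these positions preserves the pattern and multiplies $\mu$ by $(w_v/w_u)^{v-u}$. So of two orders related by this swap, the one with the larger weight in front is at least as likely. Hence $w_v-w_u$ has nonpositive conditional mean given the pattern.

By (6), $\mu(D)\le\mu(S)\le\theta$. This proves (3) and Theorem 1. ∎

## 3. Proof of Theorem 4

All expectations in this section are under $\mu$, so $\Delta_x=\mathbb ED$.

**(a)** Let $\iota$ be the sorted order. By (2), $\mu(\iota)\to1$ as $q\to0$. The order $\iota^x$ alone contributes
$$q\,\mu(\iota)(p_x-p_{x+1})=(1-q)\,\mu(\iota)\,p_{x+1}$$
to $\Delta_x$. Together with (1) and $\mathbb P(R>x)/p_{x+1}\to1$, this proves (a).

**(b)** Let $A=\{r=0\}$. Exchange $x$ maps $A$ injectively into $A^c$, so
$$\mu(A^c)\ge\mu(A)\,\mathbb E[w_{x+1}/w_x\mid A].$$
Given $A$, the heavy and light parts of the list are independent, and each has the law (2) for its own weights.

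Apply (3) to the light part, cut after its first position. This gives $\mathbb E[w_{x+1}\mid A]\ge(1-q)p_{x+1}$. Apply (3) to the heavy part, cut before its last position. This gives $\mathbb E[w_x\mid A]\le2p_x$. Each bound is trivial if the part has only one item.

By Jensen's inequality, $\mu(A^c)\ge\frac12q(1-q)\mu(A)$, and hence $\mu(A^c)\ge\frac13q(1-q)$. On $A^c$ we have $D\ge p_x-p_{x+1}=p_{x+1}(1-q)/q$. This proves the bound on $\Delta_x$. The bound on the ratio follows from $\mathbb P(R>x)\le p_{x+1}/(1-q)$.

**(c)** Let $\pi_k$ be the probability that position $k$ is heavy. Let $I_k$ indicate that position $k$ is heavy and position $k+1$ is light. Put $U_k=\max(0,1-w_{k+1}/w_k)$. Pairing $\sigma$ with $\sigma^k$ and using (2) gives
$$\pi_k-\pi_{k+1}=\mathbb E[I_kU_k],\qquad \mathbb Ew_k-\mathbb Ew_{k+1}=\mathbb E[w_kU_k^2]\ge p_x\,\mathbb E[I_kU_k^2].$$
In particular $\pi_k$ and $\mathbb Ew_k$ are nonincreasing in $k$. Also $\sum_kI_k\le2r+1$, because each $k\neq x$ with $I_k=1$ accounts for a different misplaced item.

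Put $d=\lceil\sqrt x\rceil$ and take $x$ large enough that $2d<x$. By Cauchy–Schwarz,
$$(\pi_{x-d}-\pi_{x+d})^2\le(2\,\mathbb Er+1)\,\frac{\mathbb Ew_{x-d}-\mathbb Ew_{x+d}}{p_x}.\tag{7}$$

By (1), the sum $\sum_{k=y+1}^{y+d}(\mathbb Ew_k-p_k)=\Delta_y-\Delta_{y+d}$ lies in $[-p_{y+d+1},\,p_{y+1}]$. Taking $y=x-2d$ and $y=x+d$ and using monotonicity, we get
$$\mathbb Ew_{x-d}\le(1+1/d)\,p_{x-2d},\qquad \mathbb Ew_{x+d}\ge(1-1/d)\,p_{x+2d}.$$
So the fraction in (7) is $O_\alpha(1/d)$.

Next, $\mathbb Er=\sum_{k>x}\pi_k=\sum_{k\le x}(1-\pi_k)$, so $\mathbb Er\ge d\pi_{x+d}$ and $\mathbb Er\ge d(1-\pi_{x-d})$. Thus either $\mathbb Er\ge d/4$, or the left side of (7) is at least $1/4$. In both cases $\mathbb Er\ge c\sqrt x$ for large $x$, with $c=c(\alpha)>0$.

Finally, convexity of $i\mapsto i^{-\alpha}$ gives
$$D\ge\sum_{i=1}^r(p_{x+1-i}-p_{x+1})\ge\frac{r^2}2(p_x-p_{x+1})\ge\frac{\alpha\, r^2}{2(x+1)}\,p_{x+1}.$$
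Taking expectations and using $\mathbb Er^2\ge c^2x$ proves (c). ∎

## 4. The inequality away from equilibrium

For a nonnegative measure $\nu$ on orders, define its *total current*
$$J(\nu)=\frac12\sum_\sigma\sum_{k<n}\big|\nu(\sigma)w_{k+1}(\sigma)-\nu(\sigma^k)w_k(\sigma)\big| .\tag{8}$$
It vanishes exactly when $\nu$ satisfies detailed balance.

**Proposition 5.** For all positive weights and every nonnegative measure $\nu$,
$$\nu(D)\le\theta\,\nu(1)+6n^2J(\nu).$$

*Proof.* We repeat the two steps of Section 2 using canonical paths, as in [3]. Put $f=\nu/\mu$. For an unordered edge $e=\{\sigma,\sigma^k\}$ define
$$c_e=\mu(\sigma)w_{k+1}(\sigma),\qquad j_e=c_e\,|f(\sigma)-f(\sigma^k)| .$$
By (2) these do not depend on the orientation of $e$, and $J(\nu)=\sum_ej_e$. We use two observations.

- **(P1)** If every edge of a path $\gamma$ from $\sigma$ to $\tau$ has $c_e\ge b\mu(\sigma)$, then $b\mu(\sigma)|f(\sigma)-f(\tau)|\le\sum_{e\in\gamma}j_e$.
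- **(P2)** Suppose a path starts at $\tau$, and in each step the overtaking item has weight at least $b$ and at least the weight of the item it overtakes. Then $\mu$ is nondecreasing along the path, and every edge has $c_e\ge b\mu(\tau)$.

**Step 1: $\nu(S)\le\theta\,\nu(1)+4n^2J(\nu)$.**

Let $r(\sigma)\ge1$. Among the heavy items that take part in the sweep, choose an item $z$ of largest weight $b$. Let $v$ be its position in $\sigma$. Note that $S+\theta\le(r+1)b\le nb$.

Obtain $\sigma^*$ from $\sigma$ by moving $z$ to the front of its maximal block of consecutive heavy items. In type A it is already there, so $\sigma^*=\sigma$. In type B the whole block takes part in the sweep, so $z$ overtakes only items of weight at most $b$. Moreover, $\Phi\sigma^*$ arises from $\Phi\sigma$ by letting $z$ overtake those same items. Consider the path
$$\gamma_\sigma:\qquad\sigma\longrightarrow\sigma^*\longrightarrow\Phi\sigma^*\longrightarrow\Phi\sigma .$$
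The two outer parts move $z$ as just described. The middle part is the sweep of $\sigma^*$ with one change: the first exchange involving $z$, say exchange $u$, is performed before all the others. This is possible because positions $u$ and $u+1$ are untouched by the exchanges that normally precede it.

Every edge of $\gamma_\sigma$ has $c_e\ge b\mu(\sigma)$:

- For the first part and for exchange $u$, apply (P2).
- After exchange $u$ the value of $\mu$ is at least $(b/\theta)\mu(\sigma)$. Apply (P2), with $\theta$ in place of $b$, to the rest of the middle part.
- For the last part, apply (P2) to its reversal and use $\mu(\Phi\sigma)\ge\mu(\sigma)$.

We next show that the paths $\gamma_\sigma$ use each edge at most $4n$ times in total.

An edge that exchanges two heavy items occurs only in an outer part, and only for type B. Specify the part, which of the two items is $z$, and $v$. There are at most $4n$ choices. Moving $z$ to position $v$ (first part) or $v-1$ (last part) recovers $\sigma$ or $\Phi\sigma$, and hence $\sigma$.

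An edge that exchanges a heavy and a light item occurs only in a middle part. Write it as $\tau\to\tau^k$, with the heavy item overtaking. For an *unmodified* sweep, the pair $(\tau,k)$ determines the starting order. Indeed, if $k\le x$ the type is A, and the light items already moved are those in positions $k+2,\dots,x+1$ of $\tau$. If $k>x$ the type is B, and the heavy items already moved are those in positions $x+1,\dots,k-1$.

For the modified sweep, specify $v$ and which of the following three cases holds.

1. $k=u$. Then $\sigma^*=\tau$.
2. Exchange $k$ normally comes after exchange $u$. Then $(\tau,k)$ is a step of the unmodified sweep of $\sigma^*$.
3. Exchange $k$ normally comes before exchange $u$. Then $u+1$ is the last light position $\le v$ in $\tau$, and $(\tau^u,k)$ is a step of the unmodified sweep of $\sigma^*$.

In each case we recover $\sigma^*$, and $\sigma^*$ together with $v$ determines $\sigma$. So such an edge is used at most $3n$ times. Edges that exchange two light items are not used.

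By (5), $(S+\theta)\mu(\sigma)f(\Phi\sigma)\le\theta\,\nu(\Phi\sigma)$. Also $\Phi\sigma=\sigma$ when $r=0$. Using (4) and (P1), we obtain
$$\nu(S+\theta)\le\theta\sum_\sigma\nu(\Phi\sigma)+\sum_{\sigma:\,r\ge1}n\,b\,\mu(\sigma)\,|f(\sigma)-f(\Phi\sigma)|\le2\theta\,\nu(1)+4n^2J(\nu).$$

**Step 2: $\nu(D-S)\le2n^2J(\nu)$.**

Call positions $u<v$ *neighbours* if they have the same class and all positions between them have the other class. Telescoping each term of (6) gives
$$D-S=\sum_{u<v\text{ neighbours}}m_{uv}(w_v-w_u),$$
where the coefficients $0\le m_{uv}\le n$ depend only on the pattern.

Consider a triple $(\sigma,u,v)$ in which $u<v$ are neighbours and $a:=w_u<b:=w_v$. Let $\sigma'$ be $\sigma$ with these two items swapped. Then $\mu(\sigma')\ge(b/a)\mu(\sigma)$. The $(u,v)$ terms of $\sigma$ and $\sigma'$ together contribute
$$m_{uv}(b-a)\big(\nu(\sigma)-\nu(\sigma')\big)\le n\,b\,\mu(\sigma)\,|f(\sigma)-f(\sigma')|\tag{9}$$
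to $\nu(D-S)$. These triples account for all nonzero terms.

Denote the two items by their weights, and let $W$ be the possibly empty block between them. Join $\sigma$ to $\sigma'$ by adjacent exchanges as follows:
$$aWb\to abW\to baW\to bWa\qquad\text{if the pair is heavy,}$$
$$aWb\to Wab\to Wba\to bWa\qquad\text{if the pair is light.}$$
By (P2), the edges in the first two arrows have $c_e\ge b\mu(\sigma)$. By (P2) applied to the reversed third arrow, its edges have $c_e\ge a\mu(\sigma')\ge b\mu(\sigma)$.

An edge of this path, together with the class of the pair, identifies the pair. Indeed, either the edge exchanges its two members, or it moves one of them. In the latter case the other member is the nearest heavy item in front (heavy pair) or the nearest light item behind (light pair). The position $v$ (heavy pair) or $u$ (light pair) then determines $W$, and hence the triple.

So each edge is used at most $2n$ times. Summing (9) and applying (P1) proves Step 2. Adding the two steps proves the proposition. ∎

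## 5. Proof of Theorem 3

### Current and entropy dissipation

We state the next lemma for words with possibly repeated letters, since Section 6 needs that case. Let $\Omega$ be a finite set of words of length $L$, closed under exchanges, whose letters have positive weights. Define $\mu$ and $J$ on $\Omega$ by (2) and (8), with $L$ in place of $n$. Put
$$Gg(\eta)=\sum_{k<L}w_{k+1}(\eta)\big(g(\eta^k)-g(\eta)\big).$$

**Lemma 6.** Suppose every word in $\Omega$ has total weight at most $2$. Let $\rho$ be a probability measure on $\Omega$ and put $\Psi=\log(1+\rho/\mu)$. Then $J(\rho)^2\le-2\rho(G\Psi)$.

*Proof.* Let $F$ and $F'$ be the values of $1+\rho/\mu$ at the two ends of an edge $e$. By (2) and the inequality between the logarithmic and arithmetic means,
$$-\rho(G\Psi)=\sum_ec_e(F-F')(\log F-\log F')\ge2\sum_ec_e\frac{(F-F')^2}{F+F'} .$$
Also $\sum_ec_e(F+F')\le\sum_\eta(\mu+\rho)(\eta)\sum_kw_k(\eta)\le4$. Apply Cauchy–Schwarz to $J(\rho)=\sum_ec_e|F-F'|$. ∎

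### Consecutive laws are close

Let $\nu_t$ be the law of $\sigma_t$, and put $\delta_t=\sum_\sigma|\nu_{t+1}(\sigma)-\nu_t(\sigma)|$.

**Lemma 7.** Consider $n$ items with positive probabilities. Suppose that $H\ge\max(1,\log t)$, that $\min_\sigma\mu(\sigma)\ge e^{-H}$, and that $t\ge\max(64H^2,6n^3H)$. Then $\delta_t\le52H/t$.

*Proof.* Let $P=I+G$ be the transition matrix. It is self-adjoint on $L^2(\mu)$. We first bound its smallest eigenvalue by the odd-path method of [3].

Let $T\sigma$ be the result of requesting item 1. For a real function $g$, put $\tilde g(\sigma)=|g(\sigma)+g(T\sigma)|$. If item 1 has position $k$ in $\sigma$, then $T^k\sigma=T^{k-1}\sigma$, and an alternating sum gives
$$|g(\sigma)|\le\sum_{i=0}^{k-1}\tilde g(T^i\sigma).$$
Here $\mu(T^i\sigma)\ge\mu(\sigma)$, and each order arises from at most $n$ such pairs $(\sigma,i)$. By Cauchy–Schwarz and $p_1\ge1/n$,
$$\mu(g^2)\le n^2\mu(\tilde g^2)\le n^3\sum_{\sigma,\tau}\mu(\sigma)P(\sigma,\tau)\big(g(\sigma)+g(\tau)\big)^2=2n^3\langle g,(I+P)g\rangle_\mu .$$
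So every eigenvalue of $P$ is at least $-1+1/(2n^3)$.

Fix a real function $\varphi$ with $|\varphi|\le1$. The spectral theorem gives
$$\nu_s(\varphi)=\sum_ia_i\lambda_i^s,\qquad \sum_i|a_i|\le\|\nu_0/\mu\|_{L^2(\mu)}\le e^{H/2}.$$
For integers $s\ge t/2$, the nonpositive eigenvalues contribute at most $e^{H/2-t/(4n^3)}\le e^{-H}$ in absolute value.

The function $\zeta\mapsto\sum_{\lambda_i>0}a_i\lambda_i^\zeta$ is entire, and is bounded by $e^{H/2}$ on the disc $|\zeta-t|\le t$. Let $Q$ be its Taylor polynomial at $t$ of degree $m=\lceil3H\rceil\le4H$. By Cauchy's estimates, the Taylor error on $\mathcal I=[t/2,3t/2]$ is at most $e^{H/2}2^{-m}\le e^{-H}$. Hence
$$|\nu_s(\varphi)-Q(s)|\le2e^{-H}\le2/t\qquad\text{for all integers }s\in \mathcal I.$$
In particular $|Q|\le2$ at these integers.

Let $B=\max_{\mathcal I}|Q|$. The inequalities of Markov and Bernstein [1, §5.1] state that, in the interior of $\mathcal I$,
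$$|Q'(s)|\le\frac{2m^2B}t\qquad\text{and}\qquad|Q'(s)|\le\frac{mB}{\sqrt{t^2/4-(s-t)^2}} .$$
Every point of $\mathcal I$ is within distance $1$ of an integer in $\mathcal I$, and $t\ge4m^2$. So the first inequality gives $B\le2+B/2$, that is, $B\le4$. The second then gives $|Q'|\le12m/t$ on $[t,t+1]$. Therefore
$$|\nu_{t+1}(\varphi)-\nu_t(\varphi)|\le\frac{48H+4}t\le\frac{52H}t .$$
Take the supremum over $\varphi$. ∎

### Completing the proof

We may assume $\sqrt t\ge140\,n^4\log t$, since otherwise the claim is trivial.

Replace $p_i$ by $p_i'=(1-t^{-2})p_i+t^{-2}/n$. The first $t+1$ requests under $p$ and $p'$ can be coupled to agree with probability at least $1-(t+1)t^{-2}$. The quantity $\mathbb P(R>x)+p_{x+1}$ increases by at most $2t^{-2}$. So the replacement costs at most $3/t$ in the claimed inequality.

For $p'$, every weight lies in $[t^{-3},1]$. Hence
$$\min\mu\ge t^{-3n(n-1)/2}/n!\ge e^{-H},\qquad H=2n^2\log t .$$
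Our assumption on $t$ implies the hypotheses of Lemma 7. The function $\Psi=\log(1+\nu_t/\mu)$ takes values in $[0,2H]$, so Lemmas 6 and 7 give
$$J(\nu_t)^2\le2\,(\nu_t-\nu_{t+1})(\Psi)\le2H\delta_t\le104H^2/t .$$
By Proposition 5,
$$\nu_t(D)\le p'_{x+1}+\frac{132\,n^4\log t}{\sqrt t}.$$
Adding $3/t$ proves Theorem 3. ∎

## 6. Proof of Theorem 2

We may assume $p_x>0$. Otherwise we apply the result with $x$ replaced by the size of the support, for which the bound is $0$.

The chain lives on the countable set of finite rearrangements of the initial order. We do not assume that it has a stationary law there. Define $\nu_t$ and $\delta_t$ as before, and let $X_i(t)$ be the position of item $i$ at time $t$.

**Step 1: if $p_i>0$, then $(X_i(t))_{t\ge0}$ is tight.**

Choose $m\ge i$ with $p_m>p_{m+1}$, and then $z>1$ with $z^mp_{m+1}<p_m$. Put $V_t=\sum_{j\le m}z^{X_j(t)}$. Split the positions of items $1,\dots,m$ into maximal intervals $[a,b]$. Only two kinds of request change $V_t$:

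- A request at a position $a>1$ has probability at least $p_m$. It decreases $V_t$ by $(z-1)z^{a-1}$.
- A request at a position $b+1$ has probability at most $p_{m+1}$. It increases $V_t$ by $(z-1)z^b\le(z-1)z^{a-1+m}$.

Also $V_t\le mz^m\sum_{[a,b]}z^{a-1}$. Hence, for some constant $\kappa\in(0,1)$,
$$\mathbb E[V_{t+1}\mid\sigma_t]\le(1-\kappa)V_t+(z-1),$$
where the last term accounts for a possible interval with $a=1$. So $\sup_t\mathbb EV_t<\infty$, which gives tightness.

**Step 2: $\delta_t\to0$.**

If $p_1=1$, the chain is eventually constant. Assume $p_1<1$.

By Step 1, almost surely there is an $M$ such that $X_1(t)\le M$ infinitely often. At each such time, the next $M$ requests are all for item 1 with conditional probability $p_1^M$. By the conditional Borel–Cantelli lemma, item 1 is almost surely in front infinitely often.

We use Ornstein's coupling (see [8]). Delete the steps at which item 1 is requested while already in front, and call the remaining chain the skeleton. The original chain is recovered by inserting an independent geometric delay at every skeleton time at which item 1 is in front. Each delay equals $k\ge0$ with probability $p_1^k(1-p_1)$.

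Build two copies $\sigma,\sigma'$ from the same skeleton. Use independent delays until the accumulated delay of $\sigma'$ exceeds that of $\sigma$ by exactly $1$, and equal delays afterwards. Until then, the difference of the accumulated delays is an irreducible symmetric random walk on $\mathbb Z$ with finite variance. It therefore hits $1$ almost surely.

Thus almost surely $\sigma'_{t+1}=\sigma_t$ for all large $t$, and so $\delta_t\to0$.

**Step 3: the current in a long initial window is small.**

This is a version of the entropy argument of Holley and Stroock [5]. Fix an integer $N\ge2$ and put $\beta=N^{-5}$. Replace every item of probability at most $\beta$ by a single letter $*$ of weight $\beta$. The resulting alphabet has at most $N^5$ letters.

Fix $t$. Since $\sum_k\mathbb Ew_k(\sigma_t)=1$, there is an $L$ with $N\le L<2N$ and
$$\mathbb Ew_{L+1}(\sigma_t)\le1/N .$$
Let $\eta$ and $\eta'$ be the words in the first $L$ positions at times $t$ and $t+1$. Let $\rho=\rho_{N,t}$ be the law of $\eta$.

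Let $\Omega$ be the set of words of length $L$ in which only $*$ may repeat. Each such word has total weight at most $1+2N\beta\le2$, so Lemma 6 applies. On $\Omega$ we have $\min\mu\ge\beta^{L(L+1)/2}$. Hence $\Psi=\log(1+\rho/\mu)$ satisfies $0\le\Psi\le H:=11N^2\log N$, and
$$\mathbb E[\Psi(\eta')-\Psi(\eta)]\ge-H\delta_t .\tag{10}$$

We now bound the left side of (10) from above. Only requests at positions $2,\dots,L+1$ can change the word.

Requests at positions $2,\dots,L$ contribute at most $\rho(G\Psi)+2N\beta H$, because each true request probability differs from the weight of its letter by at most $\beta$.

A request at position $L+1$ changes only the last letter, and $\mu$ does not depend on that letter. Let $\bar\rho(\eta)$ be the total $\rho$-mass of the words that agree with $\eta$ in the first $L-1$ positions. Such a request increases $\Psi$ by at most
$$\log\frac{\mu(\eta)+\bar\rho(\eta)}{\mu(\eta)+\rho(\eta)}\le\log\frac{\bar\rho(\eta)}{\rho(\eta)}=:Y .$$
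Now $\mathbb Ee^Y$ is at most the size of the alphabet, so $\mathbb Ee^Y\le N^5$. Also $Y\le6\log N+N^{-6}e^Y$. These requests therefore contribute at most
$$\mathbb E[w_{L+1}(\sigma_t)\,Y]\le\frac{6\log N+1}N .$$

Combining these bounds with (10) and Lemma 6 gives
$$\tfrac12J(\rho_{N,t})^2\le H\delta_t+2N^{-4}H+\frac{6\log N+1}N .$$
By Step 2,
$$\lim_{N\to\infty}\ \limsup_{t\to\infty}\ J(\rho_{N,t})=0.\tag{11}$$

**Step 4: conclusion.**

Fix $M>x$, and take $N\ge M$ so large that $\beta<p_x$. Let $\rho'$ be the law of the first $M$ letters of $\eta$. The triangle inequality in (8) gives $J(\rho')\le J(\rho)$.

Group the words of length $M$ by their multiset of letters. Exchanges preserve the groups, so $J(\rho')$ is the sum of the currents of the groups. Within each group, label the copies of $*$ uniformly at random. This gives a measure on the orders of $M$ distinct items, with the same current.

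Consider a group that contains all of the items $1,\dots,x$. These are its $x$ heaviest items, and its next weight is at most $p_{x+1}+\beta$. Apply Proposition 5 to each such group and sum. Passing from letter weights back to true probabilities changes $D$ by at most $x\beta$. On all other groups use $D\le1$. We obtain
$$\mathbb P(C_t>x)-\mathbb P(R>x)\le p_{x+1}+(x+1)N^{-5}+6M^2J(\rho_{N,t})+\mathbb P\Big(\max_{i\le x}X_i(t)>M\Big).$$
Let $t\to\infty$, then $N\to\infty$ using (11), and finally $M\to\infty$ using Step 1. This proves Theorem 2. ∎
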